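\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\limj}{\stackrel{J_1}{\Longrightarrow}}

\begin{document}

\title[Extremal ageing by optional stopping]
{Extremal processes and extremal ageing in SK models by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C44, 60K37, 60G70}
\keywords{ageing, spin glasses, clock process, extremal processes, martingales}

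\begin{abstract}
We give a short proof of the theorem of Bovier, Gayrard and \v Svejda that, on
short time scales, the clock process of the random hopping dynamics of the
$p$-spin SK model converges to an extremal process. We show that a power of the
trap depth is close to a martingale with constant drift, and apply optional
stopping. The proof gives convergence for almost every environment for all
$p\geq2$, and it also yields extremal ageing.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

A spin glass observed long before equilibrium \emph{ages}: the longer it has
evolved, the longer it stays near its current state \cite{Bou}. In mean field
models this is studied through the \emph{clock process}, which records the time
needed to make a given number of jumps. For the random hopping dynamics of the
$p$-spin Sherrington--Kirkpatrick (SK) model with $p\geq3$, on a range of
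exponential time scales, the clock converges to a stable subordinator. Ben Arous,
Bovier and \v Cern\'y \cite{BBC} proved this in law with respect to the
environment, and Bovier and Gayrard \cite{BG} obtained quenched versions.

On shorter time scales the index of the subordinator degenerates to zero. Ben
Arous and G\"un \cite{BAG} showed that a small power of the clock then converges
to an \emph{extremal process}, in law with respect to the environment, and that
the case $p=2$ can be included. Bovier, Gayrard and \v Svejda
\cite[Theorem 1.4]{BGS} proved the quenched theorem. It holds almost surely for
$p>5$ and for some of the scales when $p=5$, and in probability otherwise. This
is the theorem that we prove here.

The proof in \cite{BGS}, the only one we know of, starts from a point process
criterion of Durrett and Resnick \cite{DR} and its reduction in \cite{BG}. One
must then find the probability that a block of steps meets a deep trap. This is
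done by comparison with an auxiliary Gaussian process, whose extremes are computed
in \cite{BAG} by fluctuation theory. The comparison requires a random thinning of
the path and estimates on the Ehrenfest chain. Two more comparisons, along pairs
of paths, give concentration and decorrelation.

None of these steps is needed below. We study the environment only through a
\emph{single step} of the walk and through the proportion of sites at a given
energy. The limit law then comes from optional stopping. The results that we quote
are Aldous' tightness criterion and three classical concentration inequalities.

\subsection{Jump processes in a given environment}

Let $J_n$ be a Markov chain on a finite set $\VV_n$, with transition probabilities
$p_n(x,x')$, started from an invariant distribution $\pi_n$. We write
\[
\pi_n(f)=\sum_x\pi_n(x)f(x),\qquad
L_nf(x)=\sum_{x'}p_n(x,x')\bigl(f(x')-f(x)\bigr).
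\]
The environment assigns a mean holding time $\tau_n(x)>0$ to each site. Let
$e_0,e_1,\dots$ be independent mean one exponential variables, independent of
$J_n$. The clock process and the jump process are
\[
\widetilde S_n(k)=\sum_{i=0}^{k-1}\tau_n(J_n(i))e_i,\qquad
X_n(t)=J_n(k)\quad\text{for }\widetilde S_n(k)\leq t<\widetilde S_n(k+1).
\]
Probability and expectation in a fixed environment are denoted by $\PP$ and $\EE$,
and those over the environment by $\P$ and $\E$. Given a jump scale $a_n$, a time
scale $c_n$ and an integer block length $\theta_n$, the \emph{blocked clock
process} of \cite{BG,BGS} is
\[
S_n^b(t)=c_n^{-1}\sum_{k=0}^{m_n(t)}\tau_n(J_n(k))e_k,\qquad
m_n(t)=\theta_n\lfloor a_nt/\theta_n\rfloor .
\]

For $K>0$ let $M_K$ be the extremal process with tail measure $\nu(u,\infty)=K/u$.
This is the nondecreasing c\`adl\`ag process with $M_K(0)=0$ and
\begin{equation}\label{extremal}
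P\bigl(M_K(t_1)\leq u_1,\dots,M_K(t_r)\leq u_r\bigr)
=\prod_{i=1}^re^{-K(t_i-t_{i-1})/u_i}
\end{equation}
for $0=t_0<t_1<\dots<t_r$ and $0<u_1\leq\dots\leq u_r$. The symbol $\limj$ stands
for convergence in law under $\PP$ in the Skorokhod $J_1$-topology on
$D([0,\infty))$.

\subsection{A general theorem}

Given exponents $\alpha_n>0$, define the \emph{rescaled depth}
\[
W_n(x)=\bigl(\tau_n(x)/c_n\bigr)^{\alpha_n}.
\]
The following conditions concern a fixed environment. None of them involves more
than one step of the chain.

\smallskip\noindent\textbf{Condition (0)}
$\theta_n\to\infty$, $\theta_n/a_n\to0$ and $\alpha_n\log\theta_n\to0$.

\smallskip\noindent\textbf{Condition (1)}
$a_n\pi_n(W_n^2\wedge1)=o(\theta_n)$.

\smallskip\noindent\textbf{Condition (2)}
There are sets $B_n\subset\VV_n$ with $a_n\pi_n(B_n)\to0$, and numbers
$\delta_n\to0$, such that
\[
W_n(x')\leq(1+\delta_n)W_n(x)+\delta_n
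\quad\text{whenever $x\notin B_n$ and $p_n(x,x')>0$.}
\]

\noindent\textbf{Condition (3)}
There are a constant $K>0$ and functions $V_n:\VV_n\to\R$ such that
\[
\|V_n-W_n\|_\infty\to0,\qquad
\pi_n\bigl(|a_nL_nV_n-K|\1_{B_n^c}\bigr)\to0 .
\]

\begin{theorem}\label{general}
Conditions (0)--(3) imply that $(S_n^b)^{\alpha_n}\limj M_K$.
\end{theorem}

In words, $W_n(J_n)$ is usually near zero, moves up by small steps, and gains $K$
in expectation per $a_n$ steps. If it is stopped on reaching $u$, this gain must
be carried by the stopped paths. So the level $u$ is reached at rate $K/u$.

\subsection{Application to the $p$-spin SK model}

Let $J_n$ be simple random walk on $\VV_n=\{-1,1\}^n$, and let $\pi_n$ be uniform.
Write $R_n(x,x')=n^{-1}\sum_ix_ix_i'$ for the overlap. For an integer $p\geq2$ let
$H_n$ be the centred Gaussian field with
\[
\E H_n(x)H_n(x')=nR_n(x,x')^p,
\]
and set $\tau_n(x)=e^{\beta_nH_n(x)}$.

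\begin{theorem}\label{main}
Let $p\geq2$, let $\gamma_n=n^{-c}$ with $c\in(0,\frac12)$, and let
$\beta_n\geq\beta_0>0$. Put
\[
\alpha_n=\gamma_n/\beta_n,\qquad \theta_n=3n^2,\qquad
a_n=\sqrt{2\pi n}\,\gamma_n^{-1}e^{\gamma_n^2n/2},\qquad
c_n=e^{\gamma_n\beta_nn}.
\]
Then, $\P$-almost surely, $(S_n^b)^{\alpha_n}\limj M_{2p}$.
\end{theorem}

The same argument gives extremal ageing.

\begin{theorem}\label{ageing}
In the setting of Theorem \ref{main}, $\P$-almost surely, for all $t,s>0$ and
$\varepsilon\in(0,1)$,
\[
\lim_{n\to\infty}\PP\Bigl(R_n\bigl(X_n(c_nt^{1/\alpha_n}),
X_n(c_n(t+s)^{1/\alpha_n})\bigr)\geq1-\varepsilon\Bigr)=\frac t{t+s}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.4 and 1.5 of \cite{BGS}. For $p=2,3,4$, and
for $p=5$ with $c\geq\frac14$, they improve convergence in probability to almost
sure convergence. The assumption $\gamma_n\beta_n=O(1)$ made there is not needed.
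The general criteria on which the earlier proof rests
\cite[Theorems 1.1--1.3]{BGS} are neither used nor reproved.
\end{remark}

Several ideas in the proof are classical. That a sum of very heavy tailed terms
can be replaced by its largest term goes back to Darling \cite{Dar} and Kasahara
\cite{Kas}, and is used in \cite{BAG,BGS}. Our $W_n$ plays the part of the natural
scale in the extreme value theory of one-dimensional diffusions \cite{Ber,Dav}.
Lemma \ref{exp} is an approximate, discrete form of the law of the maximum of a
submartingale whose drift is carried by its zeros; see Az\'ema and Yor \cite{AY}
and Nikeghbali \cite{Nik}. Correcting a test function by solving a Poisson
equation is standard in homogenization, and Poisson equations are used in a
related way in metastability \cite{Seo}. Our contribution is to show that these
ideas apply to the $p$-spin energy along the walk, although it is not a Markov
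process.

Section \ref{S2} proves Theorem \ref{general}. Section \ref{S3} verifies its
conditions in the SK models and proves Theorems \ref{main} and \ref{ageing}.

\section{Proof of the general theorem}\label{S2}

Assume Conditions (0)--(3). Write $w_k=W_n(J_n(k))$, and let $\FF_k$ be generated
by $J_n(i)$ and $e_i$ for $i\leq k$. Stopping times and events may depend on $n$,
while $t,u,T>0$ are fixed. We write w.h.p.\ for ``with $\PP$-probability tending
to one''.

\begin{lemma}\label{stop}
Let $\sigma\leq\rho\leq a_nT$ be stopping times such that $w_k\leq u$ for
$\sigma\leq k<\rho$, and let $A\in\FF_\sigma$. Then
\[
\EE\bigl[w_\rho\wedge u-w_\sigma\wedge u;\,A\bigr]
=K\,\EE\bigl[(\rho-\sigma)/a_n;\,A\bigr]+o(1).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the hitting time of $B_n$. By stationarity and Condition (2),
$\zeta>a_nT$ w.h.p. Both integrands are bounded and vanish when $\sigma=\rho$. We
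may therefore replace $\rho$ by $\rho'=\rho\wedge\zeta$ and $A$ by
$A'=A\cap\{\sigma<\rho'\}\in\FF_\sigma$.

On $A'$ we have $w_\sigma\leq u$, and Condition (2) at the site $J_n(\rho'-1)$
gives $w_{\rho'}\leq u+o(1)$ uniformly. Up to $o(1)$, the left side thus equals
\[
\EE\bigl[V_n(J_n(\rho'))-V_n(J_n(\sigma));\,A'\bigr]
=\EE\Bigl[\sum_{\sigma\leq k<\rho'}L_nV_n(J_n(k));\,A'\Bigr],
\]
by optional stopping. All sites in this sum lie outside $B_n$. By stationarity,
replacing $L_nV_n$ by $K/a_n$ costs at most
$(a_nT+1)\pi_n(|L_nV_n-K/a_n|\1_{B_n^c})$, which is $o(1)$ by Condition (3).
\end{proof}

\begin{lemma}\label{exp}
Let $\sigma\leq a_nT$ be a stopping time with values in $\theta_n\N_0$, and let
$A\in\FF_\sigma$. Then
\[
\PP\Bigl(A,\ \max_{\sigma\leq k\leq\sigma+a_nt}w_k\leq u\Bigr)
=\PP(A)\,e^{-Kt/u}+o(1).
\]
\end{lemma}

\begin{proof}
Let $j=j_n\geq0$ be deterministic. Summing over the possible values of $\sigma$
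and using Condition (1), we get
\begin{equation}\label{small}
\EE\bigl[w_{\sigma+j}^2\wedge1\bigr]
\leq(a_nT/\theta_n+1)\,\pi_n(W_n^2\wedge1)\to0 .
\end{equation}
Let $\eta=\inf\{k\geq\sigma:w_k>u\}$. The probability to be computed is
$F_n(t)=\PP(A,\ \eta-\sigma>a_nt)$. Apply Lemma \ref{stop} with
$\rho=\eta\wedge(\sigma+\lfloor a_nt\rfloor)$. If $\eta-\sigma\leq a_nt$, then
$w_\rho\wedge u=u$. Otherwise $w_\rho=w_{\sigma+\lfloor a_nt\rfloor}$. By
\eqref{small}, this variable and $w_\sigma$ tend to zero in probability. Hence
\[
u\bigl(\PP(A)-F_n(t)\bigr)=K\int_0^tF_n(s)\,ds+o(1).
\]
The function $\PP(A)e^{-Kt/u}$ solves this equation without the error term. By
Fatou's lemma, the bounded function $D(t)=\limsup_n|F_n(t)-\PP(A)e^{-Kt/u}|$
satisfies $uD(t)\leq K\int_0^tD(s)\,ds$ for all $t>0$. Gronwall's lemma gives $D=0$.
\end{proof}

To pass from maxima to sums, put
$Z(I)=\bigl(\sum_{k\in I}w_k^{1/\alpha_n}e_k\bigr)^{\alpha_n}$ for an interval $I$
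of integers.

\begin{lemma}\label{sum}
{\rm(a)} W.h.p., for all $I\subset[0,a_nT]$,
\[
Z(I)\leq\theta_n^{3\alpha_n}\Bigl(\theta_n^{-1}\vee\max_{k\in I}w_k\Bigr),
\qquad\text{and}\quad\theta_n^{3\alpha_n}\to1 .
\]
{\rm(b)} If the index $k^*\in I$ is a function of $J_n$ alone, then
$Z(I)\geq w_{k^*}e_{k^*}^{\alpha_n}$, and $e_{k^*}^{\alpha_n}\to1$ in probability.
\end{lemma}

\begin{proof}
Let $m=\theta_n^{-1}\vee\max_{k\in I}w_k$. Once $\alpha_n\leq\frac12$, every
$k\in I$ satisfies
\[
(w_k/m)^{1/\alpha_n}\leq(w_k/m)^2\leq\theta_n^2(w_k^2\wedge1).
\]
By Condition (1) and Markov's inequality,
$\sum_{k\leq a_nT}(w_k^2\wedge1)e_k\leq\theta_n$ w.h.p. With Condition (0) this
gives (a). Part (b) holds because $e_{k^*}$ is a mean one exponential variable.
\end{proof}

We use Aldous' criterion \cite{Ald} in the following form
\cite[Theorems 16.10 and 16.11]{Kal}. Suppose that the finite-dimensional
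distributions of real c\`adl\`ag processes $Z_n$ converge to those of a c\`adl\`ag
process $M$. Suppose also that $Z_n(t_n+h_n)-Z_n(t_n)\to0$ in probability for all
uniformly bounded stopping times $t_n$ of $Z_n$ and all positive constants
$h_n\to0$. Then $Z_n\limj M$.

\begin{proof}[Proof of Theorem \ref{general}]
Let $Z_n(t)=S_n^b(t)^{\alpha_n}=Z([0,m_n(t)])$ and
$w_n^*(t)=\max_{k\leq m_n(t)}w_k$.

\emph{Step 1: finite-dimensional distributions.}
Take $t_i,u_i$ as in \eqref{extremal}, and let
$A_r=\{w_n^*(t_i)\leq u_i\text{ for }1\leq i\leq r\}$. Then $A_r$ is the event that
$A_{r-1}$ occurs and $w_k\leq u_r$ for $m_n(t_{r-1})\leq k\leq m_n(t_r)$. This
interval has length $a_n(t_r-t_{r-1}+o(1))$. Lemma \ref{exp} and monotonicity in
$t$ give
\[
\PP(A_r)=\PP(A_{r-1})\,e^{-K(t_r-t_{r-1})/u_r}+o(1).
\]
Also $w_n^*(0)\to0$ in probability by \eqref{small}. Since $w_n^*$ is
nondecreasing, its finite-dimensional distributions converge to those of $M_K$. By
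Lemma \ref{sum}, with $k^*$ the first maximizer, $Z_n(t)-w_n^*(t)\to0$ in
probability for each $t\geq0$.

\emph{Step 2: Aldous' condition.}
Let $t_n\leq T$ and $h_n$ be as in the criterion. Then $\sigma=m_n(t_n)$ is a
stopping time with values in $\theta_n\N_0$, because
$\{\sigma\leq i\theta_n\}=\{t_n<(i+1)\theta_n/a_n\}\in\FF_{i\theta_n}$. Fix $h>0$.
For large $n$, subadditivity of $x\mapsto x^{\alpha_n}$ gives
\[
0\leq Z_n(t_n+h_n)-Z_n(t_n)\leq Z([\sigma,\sigma+a_nh]).
\]
By Lemmas \ref{exp} and \ref{sum}(a), the right side exceeds $2u$ with probability
at most $1-e^{-Kh/u}+o(1)$. Now let $h\downarrow0$.
\end{proof}

\section{Application to the $p$-spin SK model}\label{S3}

We write $\gamma=\gamma_n$ and $W=W_n$, and set
\[
b=\gamma\sqrt n=n^{1/2-c},\qquad
N=\gamma^2a_n=\sqrt{2\pi}\,b\,e^{b^2/2},\qquad \ell=(\log n)^2 .
\]
Throughout, $n$ is large and $C$ denotes constants independent of $n$. The field
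\[
Y(x)=\log W(x)=\gamma H_n(x)-b^2
\]
does not depend on $\beta_n$. It has mean $-b^2$ and covariance $b^2R_n^p$, so
\begin{equation}\label{density}
\P(Y(x)\in dy)=N^{-1}e^{-y-y^2/(2b^2)}\,dy\leq N^{-1}e^{-y}\,dy .
\end{equation}

We shall see that, near the level $Y=0$, one step of the walk changes $Y$ by an
amount with mean close to $-2p\gamma^2$ and mean square close to $4p\gamma^2$. Thus
$L_n$ acts on a function $\phi(Y)$ like $2p\gamma^2(\phi''-\phi')$, and this
vanishes for $\phi(y)=e^y$. The function $V_n$ will be a small modification of
$e^Y$.

We need three standard inequalities. If $g$ is a standard Gaussian vector in
$\R^d$, then
\begin{align}
\P(|\Phi(g)-\E\Phi(g)|>s)&\leq2e^{-s^2/2}
&&\text{for $1$-Lipschitz $\Phi$},\label{conc}\\
\E|\Phi(g)-\E\Phi(g)|^q&\leq C_q\,\E|\nabla\Phi(g)|^q
&&\text{for Lipschitz $\Phi\in C^1$ and $q\geq2$},\label{pisier}
\end{align}
where $C_q$ does not depend on $d$; see \cite[Theorem 5.6]{BLM} and
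\cite[Theorem 2.2]{Pis}. Hoeffding's inequality \cite[Theorem 2.8]{BLM} gives, for
every $x$,
\begin{equation}\label{hoeff}
\pi_n\bigl(\{x':|R_n(x,x')|\geq s\}\bigr)\leq2e^{-ns^2/2}.
\end{equation}

\subsection{Concentration of the density of states}

\begin{lemma}\label{dos}
Let $h_n$ be deterministic $C^1$ functions supported in $[-2\ell,2\ell]$, with
$|h_n|+|h_n'|\leq C$. Then, $\P$-almost surely,
\[
N\pi_n\bigl(Wh_n(Y)\bigr)-\int h_n(y)\,dy\to0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi=N\pi_n(Wh_n(Y))$. By \eqref{density}, $\E\Phi=\int h_n+O(\ell^3/b^2)$. We
show that for every even $q$
\begin{equation}\label{moment}
\E|\Phi-\E\Phi|^q\leq C(\gamma\ell)^q,
\end{equation}
with $C$ depending on $q$. For $q>1/c$ this is summable, and the Borel--Cantelli
lemma applies.

Realize the field as $Y(x)=b\langle g,\hat x\rangle-b^2$, where
$\hat x=n^{-p/2}x^{\otimes p}$ and $g$ is a standard Gaussian vector. Put
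$\overline W=W\1_{|Y|\leq2\ell}$. Since
$|\langle\hat x,\hat x'\rangle|=|R_n(x,x')|^p\leq R_n(x,x')^2$,
\[
|\nabla\Phi|^2\leq CN^2b^2\sum_{x,x'}\pi_n(x)\pi_n(x')R_n(x,x')^2\,
\overline W(x)\overline W(x').
\]
Raise this to the power $q/2$ and write $r=\max_{i\neq j}|R_n(x_i,x_j)|$ for
$x_1,\dots,x_q\in\VV_n$. Then
\begin{equation}\label{grad}
\E|\nabla\Phi|^q\leq
C\,\pi_n^{\otimes q}\Bigl((br)^qN^q\,\E\prod_{i=1}^q\overline W(x_i)\Bigr).
\end{equation}
By \eqref{hoeff}, $\pi_n^{\otimes q}(\sqrt n\,r\geq s)\leq q^2e^{-s^2/2}$. The
integrand in \eqref{grad} is at most $(bNe^{2\ell})^q=e^{o(n)}$, so the tuples with
$r^2>1/(2q)$ contribute an exponentially small amount.

If $r^2\leq1/(2q)$, the covariance matrix of $(Y(x_i))_{i\leq q}$ has all its
eigenvalues at least $b^2/2$. Tilting $\P$ by $\prod_iW(x_i)$ only shifts the mean
of this Gaussian vector, so its tilted density is at most $Cb^{-q}$. Therefore
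\[
N^q\,\E\prod_i\overline W(x_i)\leq C(N\ell/b)^q\,\E\prod_iW(x_i)
\leq C(N\ell/b)^qe^{-qb^2/2+q^2b^2r^2}\leq C\ell^qe^{q^2b^2r^2}.
\]
These tuples thus contribute at most
$C(\gamma\ell)^q\pi_n^{\otimes q}\bigl((\sqrt n\,r)^qe^{q^2\gamma^2nr^2}\bigr)$.
The last expectation is bounded, by the tail bound on $\sqrt n\,r$ and because
$\gamma\to0$. Now \eqref{pisier} gives \eqref{moment}.
\end{proof}

Choosing $\1_{[-\ell,\ell]}\leq h_n\leq\1_{[-2\ell,2\ell]}$, we obtain in particular
\begin{equation}\label{window}
N\pi_n\bigl(W\1_{|Y|\leq\ell}\bigr)=O(\ell)\qquad\P\text{-almost surely}.
\end{equation}

\subsection{One step of the walk}

Let $x^j$ be $x$ with its $j$th spin flipped, and let $\Delta_j=Y(x^j)-Y(x)$. Call
$x$ \emph{regular} if
\begin{equation}\label{regular}
\max_j|\Delta_j|\leq\frac1{\ell^2},\qquad
\Bigl|\frac1n\sum_j\Delta_j+2p\gamma^2\Bigr|\leq\frac{\gamma^2}{\ell^2},\qquad
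\Bigl|\frac1n\sum_j\Delta_j^2-4p\gamma^2\Bigr|\leq\frac{\gamma^2}{\ell^2}.
\end{equation}

\begin{lemma}\label{onestep}
For large $n$, all $x$ and all $|y|\leq\ell$,
\[
\P\bigl(x\text{ is not regular}\mid Y(x)=y\bigr)\leq e^{-2\ell}.
\]
\end{lemma}

\begin{proof}
We condition on $Y(x)=y$ throughout. Put $r_d=(1-2d/n)^p$. The vector
$\Delta=(\Delta_j)_{j\leq n}$ is Gaussian, and for $i\neq j$
\begin{align*}
\E\Delta_j&=-(1-r_1)(b^2+y)=-2p\gamma^2\bigl(1+O(\ell/b^2)\bigr),\\
\operatorname{Var}\Delta_j&=b^2(1-r_1^2)=4p\gamma^2\bigl(1+O(1/n)\bigr),\\
\operatorname{Cov}(\Delta_i,\Delta_j)&=b^2(r_2-r_1^2)=O(\gamma^2/n).
\end{align*}
Its covariance matrix thus has norm $O(\gamma^2)$. By \eqref{conc}, a $1$-Lipschitz
function of $\Delta$ has variance $O(\gamma^2)$, and it lies within $\gamma\ell$ of
its mean except with probability $2e^{-\ell^2/C}$. Apply this to each $\Delta_j$,
to $n^{-1/2}\sum_j\Delta_j$, and to the Euclidean norm $|\Delta|$, noting that
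$\E|\Delta|^2=4p\gamma^2n(1+O(\gamma^2))$. Except with probability
$2(n+2)e^{-\ell^2/C}\leq e^{-2\ell}$, we get $\max_j|\Delta_j|=O(\gamma\ell)$ and
\[
\frac1n\sum_j\Delta_j=-2p\gamma^2\bigl(1+O(\ell/b)\bigr),\qquad
\frac1n|\Delta|^2=4p\gamma^2\bigl(1+O(\gamma^2+\ell/\sqrt n)\bigr).
\]
Each of the three $O$-terms is bounded by a negative power of $n$, so
\eqref{regular} holds.
\end{proof}

\subsection{Conditions (1) and (2)}\label{S33}

By \eqref{density}, the expectation of $a_n\pi_n((W^2\wedge1)\1_{|Y|>\ell})$ is at
most $2\gamma^{-2}e^{-\ell}$, which is summable. On $\{|Y|\leq\ell\}$ we use
$W^2\wedge1\leq W$ and \eqref{window}. Since $2c<1$, this gives
\begin{equation}\label{occupation}
a_n\pi_n(W^2\wedge1)=O(\ell/\gamma^2)=o(n)\qquad\P\text{-almost surely},
\end{equation}
which implies Condition (1).

Call $x$ \emph{bad} if $Y(x)>\ell$, or if $|Y(x)|\leq\ell$ and $x$ is not regular.
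Let $B_n$ consist of the bad sites and their neighbours. By \eqref{density} and
Lemma \ref{onestep}, a given site is bad with probability at most
$N^{-1}(e^{-\ell}+e^{\ell}e^{-2\ell})$. Hence
$\E[a_n\pi_n(B_n)]\leq2(n+1)\gamma^{-2}e^{-\ell}$. This is summable, so
$a_n\pi_n(B_n)\to0$ almost surely.

Every $x\notin B_n$ satisfies one of the following:
\begin{itemize}
\item[(i)] $|Y(x)|\leq\ell$ and $x$ is regular;
\item[(ii)] $Y\leq1-\ell$ at $x$ and at all its neighbours.
\end{itemize}
Indeed, if (i) fails then $Y(x)<-\ell$. A neighbour $x'$ with $Y(x')\geq-\ell$ is
regular, since it is not bad, and so $Y(x')\leq Y(x)+1$. In both cases
$W(x')\leq e^{1/\ell^2}W(x)+e^{1-\ell}$ for all neighbours $x'$ of $x$. This proves
Condition (2).

\subsection{Condition (3)}\label{S34}

We cut off the exponential near the value $n^{-2}$. Fix a smooth probability
density $\psi$ supported in $[-1,0]$, and set
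\[
\psi_n(y)=\psi(y+2\log n),\qquad \phi(y)=\int(e^y-e^z)_+\,\psi_n(z)\,dz .
\]
Then $\phi'(y)=e^y\int_{-\infty}^y\psi_n$, and
\[
0\leq e^y-\phi(y)\leq n^{-2},\qquad \phi''-\phi'=e^y\psi_n,\qquad
|\phi'|+|\phi''|+|\phi'''|\leq Ce^y .
\]
Define
\[
G=2p\gamma^2(\phi''-\phi')(Y)=2p\gamma^2\,W\psi_n(Y).
\]
We have $0\leq G\leq C\gamma^2n^{-2}$, and Lemma \ref{dos} with $h_n=\psi_n$ gives
\begin{equation}\label{source}
a_n\pi_n(G)\to2p\qquad\P\text{-almost surely}.
\end{equation}

In case (i), Taylor's formula and \eqref{regular} give, at the site $x$,
\[
L_n\phi(Y)=\frac1n\sum_j\Bigl(\phi'(Y)\Delta_j+\tfrac12\phi''(Y)\Delta_j^2
+O(W|\Delta_j|^3)\Bigr)=G+O(\gamma^2\ell^{-2}W).
\]
In case (ii), $L_n\phi(Y)=G=0$ at $x$, because $\phi$ and $\psi_n$ vanish on
$(-\infty,1-\ell]$. By \eqref{window},
\begin{equation}\label{error}
a_n\pi_n\bigl(|L_n\phi(Y)-G|\1_{B_n^c}\bigr)=O(1/\ell)
\qquad\P\text{-almost surely}.
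\end{equation}

It remains to replace $G$ by its mean. Under the semigroup $e^{tL_n}$ the spins are
independently resampled at rate $2/n$, and the configuration is uniform once all
of them have been resampled. Hence
$\|e^{tL_n}G-\pi_n(G)\|_\infty\leq ne^{-2t/n}\|G\|_\infty$. The function
$f=\int_0^\infty\bigl(e^{tL_n}G-\pi_n(G)\bigr)dt$ therefore satisfies
\[
L_nf=\pi_n(G)-G,\qquad \|f\|_\infty\leq n^2\|G\|_\infty\leq C\gamma^2 .
\]
Set $V_n=\phi(Y)+f$. Then $\|V_n-W\|_\infty\to0$ and
$L_nV_n=\pi_n(G)+(L_n\phi(Y)-G)$. By \eqref{source} and \eqref{error},
Condition (3) holds with $K=2p$.

\subsection{Proof of Theorem \ref{main}}

Condition (0) holds because $\alpha_n\leq n^{-c}/\beta_0$ and $a_n$ grows faster
than any power of $n$. By Sections \ref{S33} and \ref{S34}, Conditions (1)--(3)
hold almost surely with $K=2p$. Theorem \ref{general} now gives the claim. \qed

\subsection{Proof of Theorem \ref{ageing}}

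Fix an environment in which Conditions (0)--(3) and \eqref{occupation} hold. Let
$\eta_u=\inf\{k:w_k>u\}$. By Lemma \ref{exp}, $\eta_u/a_n$ converges in law to an
exponential variable. Condition (2) then shows that $w_{\eta_u}\to u$ in
probability.

\emph{Step 1: gambler's ruin.}
Let $0<u<v$, and let $d_n$ be either $\lfloor\varepsilon n/2\rfloor$ or $n^2$. We
claim that
\begin{equation}\label{ruin}
P_n:=\PP(\eta_v-\eta_u\leq d_n)\to u/v .
\end{equation}
Let $\rho$ be any stopping time with
$\eta_u\leq\rho\leq\eta_v\wedge(\eta_u+d_n)$. Apply Lemma \ref{stop} at level $v$
to $\eta_u$ and $\rho$, both truncated at $\lfloor a_nT\rfloor$, and then let
$T\to\infty$. As $d_n=o(a_n)$, we get $\EE[w_\rho\wedge v]\to u$.

The choice $\rho=\eta_v\wedge(\eta_u+d_n)$ gives $vP_n\leq u+o(1)$. For the
converse, fix $\delta\in(0,u)$ and stop also at the first $k\geq\eta_u$ with
$w_k\leq\delta$. By \eqref{occupation}, for every $T$ the expected number of
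$k\leq a_nT$ with $w_k>\delta$ is $o(n)$. So w.h.p.\ this new $\rho$ is smaller
than $\eta_u+d_n$, and then either $\rho=\eta_v$ or $w_\rho\leq\delta$. Hence
$u\leq vP_n+\delta+o(1)$, which proves \eqref{ruin}.

\emph{Step 2: overlaps.}
We have $X_n(c_nu^{1/\alpha_n})=J_n(\kappa_u)$ for the stopping time
$\kappa_u=\min\{k:Z([0,k])>u\}$. By Lemma \ref{sum},
$\eta_{u-\delta}\leq\kappa_u\leq\eta_{u+\delta}$ w.h.p.\ for each $\delta\in(0,u)$.
Thus $\kappa_u/a_n$ is tight and, letting $\delta\downarrow0$, we see that
\eqref{ruin} also holds with $\kappa$ in place of $\eta$.

Take $u=t$ and $v=t+s$. If $\kappa_v-\kappa_u\leq\varepsilon n/2$, the overlap of
$J_n(\kappa_u)$ and $J_n(\kappa_v)$ is at least $1-\varepsilon$. This gives the
lower bound $u/v$.

For the upper bound, the spectral decomposition of the walk gives, for $k\geq n^2$,
\[
p_n^{(k)}(x,x')\leq2^{-n}\sum_{j=0}^n\binom nj\Bigl|1-\frac{2j}n\Bigr|^k
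\leq2^{-n}(2+2^ne^{-2n})\leq3\pi_n(x').
\]
By the strong Markov property and \eqref{hoeff}, the probability that
$R_n(J_n(\kappa_u),J_n(\kappa_u+k))\geq1-\varepsilon$ for some $k\in[n^2,a_nT]$ is
at most $6a_nTe^{-n(1-\varepsilon)^2/2}$. This tends to zero because
$a_n=e^{o(n)}$. Since $\kappa_v/a_n$ is tight, the probability in the theorem is at
most $\PP(\kappa_v-\kappa_u\leq n^2)+o(1)=u/v+o(1)$. \qed

\end{document}
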